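\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Activated resistivity of a clean quantum wire to all orders in the electron-phonon coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low temperature resistivity of a clean single-channel quantum wire weakly coupled to bulk acoustic phonons. It follows neither the usual activation law with energy $2\hbar ck_F$ nor the power law attributed to phonon renormalization. We construct a dressed current whose relaxation carries the factor $\exp(-\hbar ck_F/k_BT)$ in every order of perturbation theory. A bound on the remainder of the series then gives an inequality for the exact Kubo conductivity which excludes any power law in the weak coupling limit. The exponent is attained by two-phonon backscattering, for which the kinetic equation yields $\rho\propto T^3\exp(-\hbar ck_F/k_BT)$ with an explicit prefactor.
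\end{abstract}
\maketitle

The Fermi surface of a single-channel quantum wire consists of two points, and the current decays only when electrons are carried from one to the other. Clean wires have therefore long been expected to be exceptionally good conductors \cite{sakaki}. If the momentum $2k_F$ is supplied by one acoustic phonon of velocity $c$, the resistivity is activated, $\rho\propto\exp(-2ck_F/T)$, in units with $\hbar=k_B=1$ \cite{bruus}. This law underlies later work on point contacts and nanowires \cite{later}, and Luttinger liquid effects are known to enhance the phonon backscattering strongly \cite{sma}. Zheng and Das Sarma \cite{zds} argued that activation is lost in higher orders. They noted that the electrons give the $2k_F$ phonon a spectral tail reaching zero frequency, and found that scattering from this tail leads to $\rho\sim T^{1.15}$. Power law relaxation in clean wires has recently been proposed on other grounds as well \cite{heller}. Any power law, however small its coefficient, eventually exceeds an exponential, so activation cannot be established by a calculation at one fixed order.

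In this letter we treat all orders. We show that no order of perturbation theory, in the electron-phonon and electron-electron interactions together, relaxes the current with an activation energy below $E_0=ck_F$. By bounding the remainder of the series, we prove that at low temperature the Drude peak is narrower than every power of the coupling. We then show that $E_0$ is attained. The Boltzmann equation with one- and two-phonon collisions gives, as $T\to0$,
\begin{equation}
\rho\simeq\frac{\Xi^4k_F^2\,T^3\,e^{-ck_F/T}}
{e^2\varrho_s^2c^5v_F^4\,(1-4c^2/v_F^2)^2\cos^2(\pi c/2v_F)},
\label{main}
\end{equation}
where $\Xi$ is the deformation potential, $\varrho_s$ the mass density of the host, and $v_F$ the Fermi velocity. We assume $c<v_F/2$ throughout.

The origin of the power law of Ref.~\cite{zds} is easy to identify. The resistivity there is an integral of $q^2M_q^2\,{\rm Im}\chi\,{\rm Im}D/\sinh^2(\omega/2T)$, where $M_q$ is the coupling, $\chi$ the density response, and $D$ the dressed phonon propagator. In the spectral tail, ${\rm Im}D=M_q^2|D|^2\,{\rm Im}\chi$. The integrand is then proportional to $q^2M_q^4|D|^2({\rm Im}\chi)^2$. This is the rate at which two electrons of the wire collide by phonon exchange, weighted by the squared recoil of just one of them. The other electron recoils by $-q$, so the proper weight is $(q-q)^2=0$. The missing terms are the vertex corrections familiar from Fermi liquid theory \cite{yamada}. Forward scattering by phonons emitted across the wire does slow down a rigidly drifting Fermi gas \cite{levchenko}, but it cannot change the numbers of right and left movers.

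Higher orders nevertheless change the activation energy. An electron can be reflected by absorbing a phonon of momentum $-k_F$ and emitting one of momentum $+k_F$, and this requires a thermal energy of only $ck_F$. Such sharing of a momentum transfer between the initial and final states is known from umklapp scattering in lattice wires and spin chains \cite{rosch} and from phase slips in Bose gases \cite{khlebnikov}. Those works evaluate particular processes at leading order. To our knowledge, the all-order bound, the conductivity inequality, and Eq.~(\ref{main}) are new.

We now define the model, derive the two bounds, and then obtain Eq.~(\ref{main}). The wire runs along $x$ through a periodic box of length $L$, square cross section $A$, and volume $V=LA$. The Hamiltonian is $H=H_0+gH_1$, with
\begin{align}
H_0&=\sum_{k\sigma}\xi_k\psi^\dagger_{k\sigma}\psi_{k\sigma}
+\sum_{\bf q}\omega_{\bf q}a^\dagger_{\bf q}a_{\bf q},\\
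H_1&=\int dx\,\phi(x)\hat n(x)
+\frac12\int dx\,dy\,U(x-y):\!\hat n(x)\hat n(y)\!:,\\
\phi(x)&=V^{-1/2}\sum_{\bf q}M_{\bf q}e^{iq_xx}(a_{\bf q}+a^\dagger_{-\bf q}),
\qquad g^2M_{\bf q}^2=\frac{\Xi^2|{\bf q}|F^2(q_\perp)}{2\varrho_sc}.
\end{align}
Here $\xi_k=(k^2-k_F^2)/2m$, $\omega_{\bf q}=c|{\bf q}|$, and $\hat n$ is the electron density, with mean $n\simeq2k_F/\pi$. The dimensionless parameter $g$ scales both interactions, so that $\Xi\propto g$. The potential $U$ is even and integrable. The form factor $F$ is smooth and positive, with $F(0)=1$. We keep electron modes with $|k|\le\Lambda$, where $\Lambda>k_F$, and phonons with $0<|{\bf q}|\le q_D$, where $cq_D$ exceeds the electron bandwidth. The electrons obey antiperiodic boundary conditions, so that $k\ne0$.

We fix units and take $\beta=1/T\ge1$, $L\ge3$, and $A\ge1$. Constants $C$ may depend on the model and on the order of perturbation theory, but never on $g$, $T$, $L$, $A$, or time. In particular, one may let $A\to\infty$, which makes the phonons a true momentum sink.

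Let $j=e\sum_{k\sigma}(k/m)\psi^\dagger_{k\sigma}\psi_{k\sigma}$ be the current. For Hermitian operators define the Kubo product $(X|Y)=T\int_0^\beta d\tau\,\langle X(-i\tau)Y\rangle$. The conductivity at imaginary frequency $is$ is
\begin{equation}
\sigma(s)=\frac{\beta}{L}\int_0^\infty dt\,e^{-st}(j(t)|j).
\label{kubo}
\end{equation}
If $Q$ is the slow variable of the problem, the memory function formalism \cite{gotze} gives
\begin{equation}
\rho=\frac{LT}{(j|Q)^2}\int_0^{t_c}dt\,(\dot Q(t)|\dot Q),
\label{memory}
\end{equation}
where $t_c$ is a time by which the force correlations have decayed. Reference~\cite{zds} takes $Q$ to be the electron momentum. We start instead from the difference between the numbers of right and left movers,
$J=\sum_{k\sigma}{\rm sgn}(k)\psi^\dagger_{k\sigma}\psi_{k\sigma}$.

The first step is kinematic. Let $d_\alpha$ annihilate an excitation of $H_0$ (a phonon, a particle, or a hole) of energy $\varepsilon_\alpha\ge0$, and let $P$ be the total momentum along the wire. The excitation contributes $p_\alpha$ to $P-k_FJ$, where $p_\alpha=q_x$ for a phonon and $p_\alpha=\pm(k-k_F\,{\rm sgn}\,k)$ for a particle or hole. Since
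\begin{equation}
|\xi_k|=\big||k|-k_F\big|\,\frac{|k|+k_F}{2m}\ge\frac{v_F}{2}\big||k|-k_F\big|,
\label{electron}
\end{equation}
every excitation satisfies $\varepsilon_\alpha\ge c|p_\alpha|$.

Consider a normal ordered monomial $X$ in $d,d^\dagger$ which conserves $P$ and the electron number. Suppose that it annihilates excitations of total energy $E_{\rm in}$ and creates excitations of total energy $E_{\rm out}$. Then $[H_0,X]=\nu X$ with $\nu=E_{\rm out}-E_{\rm in}$. The change of $J$ is an even integer. If it is nonzero, then $\sum|p_\alpha|\ge2k_F$, where the sum runs over all factors of $X$. Hence $E_{\rm in}+E_{\rm out}\ge2E_0$, that is,
\begin{equation}
E_{\rm in}\ge E_0-|\nu|/2\qquad\text{whenever }[J,X]\ne0.
\label{kinematic}
\end{equation}

To use Eq.~(\ref{kinematic}) at arbitrary order, we must separate real from virtual transitions without meeting singular energy denominators. We do so by a Schrieffer-Wolff transformation \cite{sw} with a smooth frequency filter \cite{hastings} of width $T$. Dressed conservation laws of this kind have been used for nearly integrable and prethermal systems \cite{dressed}.

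Call an operator a \emph{vertex} if it is a finite sum of terms
\begin{equation}
L^{1-n_f/2}V^{-n_b/2}\sum_{\{\alpha\}}K(\{\alpha\})
\prod_{\rm phonons}|{\bf q}|^{1/2}\;
d^\dagger_{\alpha_1}\cdots d_{\alpha_{n_f+n_b}},
\label{vertex}
\end{equation}
with $n_f$ electron legs and $n_b$ phonon legs. The monomials are normal ordered and conserve $P$ and the electron number, and the kernel $K$ is bounded uniformly in $L$ and $A$. The operators $H_1$, $J$, and $j$ are vertices.

Join $l_v$ vertices into a connected diagram by $l_f$ electron lines and $l_b$ phonon lines. Compared with Eq.~(\ref{vertex}), the result has an extra factor $L^{l_v-1-l_f}V^{-l_b}$. Momentum conservation leaves $l_f+l_b-l_v+1$ longitudinal sums and $l_b$ transverse sums. These contain at most $CL^{l_f-l_v+1}V^{l_b}$ terms, which cancels the extra factor. Every vacuum or thermal line is bounded, because $|{\bf q}|(1+b_{\bf q})\le C$ for the Bose function $b_{\bf q}$. The commutator of two vertices is therefore a vertex, with kernel at most $C$ times the product of the two kernel bounds. Likewise, a connected free thermal average is at most $CL$ times the product of the kernel bounds.

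We seek formal series $S=\sum_{r\ge1}g^rS_r$ and $Z=\sum_{r\ge1}g^rZ_r$ such that $e^SHe^{-S}=H_0+Z$. At order $r$ this reads $Z_r=Y_r-[H_0,S_r]$. Here $Y_1=H_1$, and $Y_r$ is a sum of nested commutators of $S_1,\dots,S_{r-1}$ with $H_1$ or $H_0$. Choose a smooth even function $u$ with $u(y)=1$ for $|y|\le1/2$ and $u(y)=0$ for $|y|\ge1$. Monomial by monomial, set
\begin{equation}
Z_r=u(\beta\nu)\,Y_r,\qquad S_r=\frac{1-u(\beta\nu)}{\nu}\,Y_r.
\label{sw}
\end{equation}
Then $S$ is anti-Hermitian, and \emph{every monomial of $Z$ has $|\nu|\le T$}. The second multiplier is at most $C\beta$, and $[H_0,S_r]=(1-u)Y_r$. By induction, $Y_r$ and $Z_r$ are vertices with kernels at most $C\beta^{r-1}$, and $S_r$ is a vertex with kernel at most $C\beta^r$. Our slow variable is
\begin{equation}
Q=e^{-S}Je^{S}=J+gQ_1+g^2Q_2+\cdots.
\label{Q}
\end{equation}

We claim that, for every $r\ge2$,
\begin{equation}
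\Big|\text{coefficient of }g^r\text{ in }(\dot Q(t)|\dot Q)\Big|
\le C\,L\,(\beta+|t|)^{r-2}\,e^{-E_0/T}.
\label{allorders}
\end{equation}
To prove this, transform the trace by $e^S$, which is legitimate order by order. The correlator becomes $(R(t)|R)$, with $R=i[Z,J]$, evaluated for the Hamiltonian $H_0+Z$. Expand it in the interaction picture, keeping the undisplaced $R$ at the far right of each free average. Every inserted $Z$ is integrated along a time contour of length $\beta+2|t|$. A monomial at complex time $z$ acquires the factor $e^{i\nu z}$. Its modulus is at most $\exp(1)$, because $|\nu|\le T$ and $|{\rm Im}\,z|\le\beta$. Only connected diagrams survive, because $R=i[H_0+Z,J]$ has zero mean. The counting above thus gives the factor $CL(\beta+|t|)^{r-2}$.

Now consider the rightmost $R$. It is normal ordered, so each of its annihilation operators is contracted with a creation operator standing to its left. Each such line equals
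\[
\langle d^\dagger_\alpha d_\alpha\rangle_0
=e^{-\beta\varepsilon_\alpha}\langle d_\alpha d^\dagger_\alpha\rangle_0 .
\]
Together these lines supply $e^{-\beta E_{\rm in}}$ in addition to the line bounds already used. Every monomial of $R$ changes $J$ and has $|\nu|\le T$, so $E_{\rm in}\ge E_0-T/2$ by Eq.~(\ref{kinematic}). This proves Eq.~(\ref{allorders}).

The same expansion applies to $(Q|Q)$ and $(j|Q)$, without the exponential. Their disconnected parts vanish by the symmetry $x\to-x$, so their coefficients of order $r$ are at most $CL\beta^r$. For $T\to0$ and $LT\to\infty$, the terms of order zero are
\begin{equation}
(J|J)_0\simeq\frac{2LT}{\pi v_F},\qquad (j|J)_0\simeq\frac{2eLT}{\pi}.
\label{static}
\end{equation}
Each order of Eq.~(\ref{memory}) is therefore bounded by $e^{-E_0/T}$ times powers of $\beta$ and $t_c$. This includes all phonon self-energy insertions and all vertex corrections.

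We next pass from the formal series to finite coupling, and dispense with Eq.~(\ref{memory}). Fix any integer $p\ge1$, and let $g\to0$ and $T\to0$ in the range
\begin{equation}
T\ge g^{1/3},\qquad T^{-2}\le L\le g^{-p},\qquad A\ge1\text{ arbitrary}.
\label{range}
\end{equation}
Since $p$ is arbitrary, $L$ may exceed any mean free path that is a power of $g$ and $T$. We shall show that the exact conductivity satisfies, for all $s>0$,
\begin{equation}
\sigma(s)\ge[1-o(1)]\,\frac{ne^2}{m}\,\frac{s}{s^2+\Gamma^2},
\qquad
\Gamma^2\le C_p\left(\frac{g^2}{T}\,e^{-E_0/T}+g^p\right).
\label{finite}
\end{equation}
From here on, $Q$ denotes the series (\ref{Q}) truncated at order $N=8p+8$, and $\dot Q=i[H,Q]$ exactly. The Taylor coefficients through order $N$ are unchanged, so it remains to bound the Taylor remainders. We do this in real space.

Consider the fields $\psi_\sigma(x,t)$, $\psi^\dagger_\sigma(x,t)$, and $\phi(x,t)$, evolved in real time with $H_0$. Their (anti)commutators, and their free thermal contractions at imaginary time separation $0\le\tau\le\beta$, have the form $G(x)=L^{-1}\sum_ke^{ikx}\tilde G(k)$. For an electron contraction, $\tilde G=e^{\mp(\tau+it)\xi}/(1+e^{\mp\beta\xi})$. For a phonon contraction,
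\[
\tilde G=\frac1A\sum_{{\bf q}_\perp}M_{\bf q}^2
\left[(1+b_{\bf q})e^{-(\tau+it)\omega_{\bf q}}+b_{\bf q}e^{(\tau+it)\omega_{\bf q}}\right],
\]
where $M_{\bf q}^2\propto\omega_{\bf q}$ removes the Bose singularity. In every case $\tilde G$ is bounded, has bounded support, and has total variation at most $C(\beta+|t|)$. Summation by parts gives $|G(x)|\le C\min\{1,(\beta+|t|)/|x|\}$ for $|x|\le L/2$, and hence
\begin{equation}
|G(x)|\le C,\qquad \int dx\,|G(x)|\le C\lambda\,(1+T|t|),\qquad\lambda\equiv\beta\ln L.
\label{lone}
\end{equation}

Say that an operator has \emph{size} $B$ if it is a finite sum of integrals of products of these fields, even in the electron fields, with translation invariant weights of the following kind: the absolute integral of each weight, multiplied by any fixed power of $1+T\sum|t_i|$, is at most $CLB$. Thus $H_1$ has size $1$, while $J$ and $j$ have size $\lambda$ by the same summation by parts.

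The commutator of two such products is a sum of terms, each containing one (anti)commutator $G$ and the remaining fields. By translation invariance and Eq.~(\ref{lone}), operators of sizes $B$ and $B'$ have a commutator of size $\lambda BB'$. The two multipliers in Eq.~(\ref{sw}) act as integrals over the free time evolution. Their weights are the function $h(t)$ defined by $u(\beta\nu)=\int dt\,h(t)e^{i\nu t}$, and $-i\,{\rm sgn}(t)\int_{|t|}^\infty h$. These have absolute integrals $C$ and $C\beta$, and decay faster than any power of $T|t|$. By induction, $Y_r$ and $[H_0,S_r]$ have size $\lambda^{2r-2}$, and $S_r$ has size $\lambda^{2r-1}$. It follows that $j$, $Q$, and $\dot Q$ are polynomials in $g$ whose coefficients of order $r$ have size $\lambda^{2r+1}$.

Their Kubo products are integrals of imaginary time ordered averages of fields in the interacting Gibbs state. As in constructive field theory \cite{bfs}, we expand these averages with the exact Schwinger-Dyson equation. For one field $X_1$ and a product $\Pi$ of other fields, it reads
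\begin{equation}
\langle X_1\Pi\rangle=\sum_{X\in\Pi}\pm\langle X_1X\rangle_0\langle\Pi/X\rangle
-g\int_0^\beta d\tau\sum_{X\in H_1(\tau)}\pm\langle X_1X\rangle_0
\big\langle(H_1(\tau)/X)\,\Pi\big\rangle.
\label{sd}
\end{equation}
Here $/X$ deletes a field, the position integrals in $H_1$ are understood, and fields at equal imaginary times keep their operator order. The first term removes two fields at bounded cost. By Eq.~(\ref{lone}), the second costs at most $Cg\lambda^2(1+T|t_1|)$.

After finitely many iterations, every term either contains no fields or has reached total order $g^{N+1}$. The former terms make up the Taylor polynomial. In the latter we continue to apply Eq.~(\ref{sd}), but only to phonon fields. Since $H_1$ is linear in $\phi$, this removes them all in finitely many steps. What remains are time ordered averages of electron fields. H\"older's inequality for traces bounds each of these by the product of the operator norms, and $\|\psi_\sigma(x,t)\|\le C$. Thus, for $g\lambda^2\le1$, each of the three Kubo products differs from its Taylor polynomial of degree $N$ by at most
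\begin{equation}
C\,L^2\lambda^2\,(g\lambda^2)^{N+1}.
\label{remainder}
\end{equation}

In the range (\ref{range}) we have $g\lambda^2\le g^{1/4}$ for small $g$, so the remainder (\ref{remainder}) is at most $CLg^{p+1}$. Summing Eq.~(\ref{allorders}) over $r\le N$ gives
\[
(\dot Q|\dot Q)\le CL\,(g^2e^{-E_0/T}+g^{p+1}).
\]
The products $(Q|Q)$ and $(j|Q)$ retain the values (\ref{static}), since their relative corrections are $O(g\beta^2)=O(g^{1/3})$. Hence $\Gamma^2\equiv(\dot Q|\dot Q)/(Q|Q)$ obeys the bound in Eq.~(\ref{finite}).

The last step is a bound of Mazur type \cite{mazur}. The Liouvillian ${\cal L}=[H,\cdot\,]$ is self-adjoint in the Kubo product, and $(j(t)|j)$ is even in $t$. Therefore $LT\sigma(s)=(j|\,s(s^2+{\cal L}^2)^{-1}j)$, and the Cauchy-Schwarz inequality gives
\begin{equation}
(j|Q)^2\le LT\sigma(s)\left[s\,(Q|Q)+(\dot Q|\dot Q)/s\right].
\end{equation}
Since $(j|Q)^2/[LT(Q|Q)]\to2e^2v_F/\pi=ne^2/m$, Eq.~(\ref{finite}) follows.

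The inequality captures the full Drude weight. If the conductivity has the Drude form $\sigma(s)=(ne^2/m)/(s+1/\tau_{\rm tr})$, the choice $s=\Gamma$ yields $1/\tau_{\rm tr}\le[1+o(1)]\Gamma$. The power law of Ref.~\cite{zds} is of order $g^4$ and would dominate for $T\ll E_0/\ln(1/g)$. In that part of the range (\ref{range}), Eq.~(\ref{finite}) gives $1/\tau_{\rm tr}=O(g^{p/2})$ for every $p$. A relaxation rate $g^aT^b$ is thus impossible for any $a$ and $b$. Moreover, $|(\dot Q(t)|\dot Q)|\le(\dot Q|\dot Q)$, so Eq.~(\ref{memory}) gives $\rho\le[1+o(1)](m/ne^2)\,t_c\Gamma^2$ at finite coupling.

We now derive Eq.~(\ref{main}). We take $L,A\to\infty$ and $U=0$, and use the linearized Boltzmann equation with one- and two-phonon collisions. Collisions between two electrons by phonon exchange only permute their momenta and drop out. Let $w(k,k')\,dk\,dk'$ be the equilibrium number of transitions per unit length and time, including spin, and let $f_k$ be the Fermi function. The conductivity obeys the variational principle \cite{ziman}
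\begin{gather}
\sigma=\beta\max_\Phi\frac{I[\Phi]^2}{{\cal D}[\Phi]},\qquad
I[\Phi]=\frac e\pi\int dk\,\frac km f_k(1-f_k)\Phi_k,\nonumber\\
{\cal D}[\Phi]=\frac12\int dk\,dk'\,w(k,k')(\Phi_k-\Phi_{k'})^2.
\label{variational}
\end{gather}
The trial function $\Phi_k={\rm sgn}\,k$ of Ref.~\cite{bruus} gives
\begin{equation}
\rho\le[1+o(1)]\,\frac{\pi^2W}{e^2T},\qquad
W=\int_{k>0>k'}dk\,dk'\,w(k,k').
\label{upper}
\end{equation}
We first evaluate $W$, and then show that this bound is asymptotically an equality.

A real process has thermal weight $e^{-\beta E_{\rm in}}$, where $2E_{\rm in}$ is the sum of the energies of all its excitations. If it involves a single phonon, of energy $\omega\le E_{\rm in}$, then Eq.~(\ref{electron}) gives $2k_F\le\omega/c+2(2E_{\rm in}-\omega)/v_F$ for backscattering. Consequently
\begin{equation}
E_{\rm in}\ge E_1\equiv\frac{2E_0}{1+2c/v_F}>E_0.
\end{equation}
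A two-phonon process whose intermediate state is on shell is a sequence of two one-phonon collisions and must not be counted again. For backscattering, such configurations also have $E_{\rm in}\ge E_1$, because one of the two steps reverses the electron. Their treatment therefore does not affect the leading term.

For a general two-phonon backscattering $k\to k'$, momentum conservation and Eq.~(\ref{electron}) give
\[
E_{\rm in}=\tfrac12\left(|\xi_k|+|\xi_{k'}|+\omega_{\bf q}+\omega_{{\bf q}'}\right)
\ge E_0+\tfrac12\left(1-2c/v_F\right)\left(|\xi_k|+|\xi_{k'}|\right).
\]
The value $E_0$ requires $k=-k'=k_F$ and both phonons directed along the wire. Energy conservation then forces absorption at $q_x=-k_F$ and emission at $q_x'=k_F$. The second order amplitude is
\begin{equation}
\frac{g^2M_{\bf q}M_{{\bf q}'}}{V}
\left[\frac1{\xi_k+\omega_{\bf q}-\xi_{k+q_x}}
+\frac1{\xi_k-\omega_{{\bf q}'}-\xi_{k-q_x'}}\right]\equiv\frac{\cal A}{V}.
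\end{equation}
It does not depend on the occupation of the intermediate state, since a Pauli blocked term is replaced by an equal term with the two steps reversed. At the minimum, the intermediate state lies at the band bottom. The denominators are then $E_F\pm E_0$, with $E_F=v_Fk_F/2$, and
\begin{equation}
{\cal A}=\frac{\Xi^2k_F}{2\varrho_sc}\,\frac{2E_F}{E_F^2-E_0^2}
=\frac{2\Xi^2}{\varrho_scv_F(1-4c^2/v_F^2)}.
\label{amplitude}
\end{equation}

The golden rule gives, with $q_x'=q_x+k-k'$,
\begin{equation}
w(k,k')=\frac{2}{(2\pi)^6}\int d^3q\,d^2q'_\perp\,{\cal A}^2
f_k(1-f_{k'})\,b_{\bf q}(1+b_{{\bf q}'})\,
\delta(\xi_k+\omega_{\bf q}-\xi_{k'}-\omega_{{\bf q}'}).
\end{equation}
We evaluate this by Laplace's method. On shell and near the minimum, the product of the occupation factors is
\[
\frac{e^{-\beta(\omega_{\bf q}+\omega_{{\bf q}'})/2}}
{4\cosh(\beta\xi_k/2)\cosh(\beta\xi_{k'}/2)},
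\]
with
\[
\omega_{\bf q}+\omega_{{\bf q}'}\simeq2E_0+\frac{c}{v_F}(\xi_k+\xi_{k'})
+\frac{c}{2k_F}(q_\perp^2+q_\perp'^2).
\]
The integral of the delta function over $q_x$ is $1/2c$, and each transverse integral is $4\pi k_FT/c$. Therefore
\begin{equation}
w(k,k')\simeq\frac{{\cal A}^2k_F^2T^2}{4\pi^4c^3}\,e^{-\beta E_0}\,
\eta(\xi_k)\eta(\xi_{k'}),\qquad
\eta(\xi)=\frac{e^{-\beta c\xi/2v_F}}{2\cosh(\beta\xi/2)}.
\label{wtwo}
\end{equation}
Using $\int d\xi\,\eta(\xi)=\pi T/\cos(\pi c/2v_F)$, we find
\begin{equation}
W\simeq\frac{{\cal A}^2k_F^2\,T^4\,e^{-E_0/T}}{4\pi^2c^3v_F^2\cos^2(\pi c/2v_F)}.
\label{W}
\end{equation}
With Eqs.~(\ref{amplitude}) and (\ref{W}), $\pi^2W/e^2T$ equals the right side of Eq.~(\ref{main}).

The reverse inequality holds because each branch equilibrates at a power law rate. Put $\Omega=|\xi_k-\xi_{k'}|$. Whenever $\Omega>c|k-k'|$, that is, $|k+k'|>2mc$, the one-phonon rate is
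\begin{equation}
w(k,k')=\frac{\Xi^2F^2\Omega^2}{4\pi^2\varrho_sc^4}\,
\frac{[f_k(1-f_k)f_{k'}(1-f_{k'})]^{1/2}}{2\sinh(\beta\Omega/2)}.
\label{wone}
\end{equation}
Since $c<v_F/2$, this condition holds at low $T$ if $k$ and $k'$ have the same sign and $|\xi_{k'}|\le2T$. If also $\Omega\ge T$, then $w\ge g^2T^2f_k(1-f_k)/C$.

Let $\Phi_\pm$ be the mean of $\Phi$ over the window $T<\xi<2T$ on the right and left branch, and put $\delta\Phi_k=\Phi_k-\Phi_{{\rm sgn}\,k}$. Link each state with $\xi_k<0$ to this window, and each state with $\xi_k>0$ to the window $-2T<\xi<-T$. The links between the two windows control the difference of their means. Jensen's inequality then gives
\begin{equation}
\int dk\,f_k(1-f_k)\,\delta\Phi_k^2\le Cg^{-2}\beta^3\,{\cal D}[\Phi].
\label{poincare}
\end{equation}

The transitions (\ref{wtwo}) with $|\xi_k|,|\xi_{k'}|<T^{1/2}$ carry a fraction $1-o(1)$ of $W$. For them, $\int dk'\,w\le g^4e^{-\beta E_0/2}f_k(1-f_k)$ at low $T$. By Eq.~(\ref{poincare}), their contribution to ${\cal D}[\delta\Phi]$ is $o({\cal D}[\Phi])$. The triangle inequality on these transitions yields $W(\Phi_+-\Phi_-)^2\le[1+o(1)]{\cal D}[\Phi]$. Equation (\ref{poincare}) also bounds $I[\delta\Phi]$, and so
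\[
|I[\Phi]|\le\frac{eT}{\pi}|\Phi_+-\Phi_-|+|I[\delta\Phi]|
\le\left\{[1+o(1)]\frac{eT}{\pi\sqrt W}+\frac{C\beta}{g}\right\}\sqrt{{\cal D}[\Phi]}.
\]
The second term is negligible, because $W$ is exponentially small. Thus Eq.~(\ref{upper}) is asymptotically an equality, which completes the derivation of Eq.~(\ref{main}).

To see the scales involved, we use the GaAs parameters of Ref.~\cite{zds} and neglect Coulomb effects. These are $\Xi=7$ eV, $\varrho_s=5.3$ g/cm$^3$, $c=4.73\times10^5$ cm/s, $m=0.069m_0$, and $n=10^6$ cm$^{-1}$. They give $c/v_F\approx0.018$ and $E_0\approx5.7$ K. For $cE_0/v_F\ll T\ll E_0$, integrating Eq.~(\ref{wone}) over $\Omega>2E_0$ gives the one-phonon resistivity $\rho_1=4\Xi^2k_F^3e^{-2E_0/T}/(e^2\varrho_scv_F^2)$. The ratio of Eq.~(\ref{main}) to $\rho_1$ is
\begin{equation}
\frac{\Xi^2k_F^2}{4\varrho_scv_F^2}\left(\frac T{E_0}\right)^3e^{E_0/T}
\approx4\times10^{-5}\left(\frac T{E_0}\right)^3e^{E_0/T}.
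\end{equation}
The slope of the Arrhenius plot therefore halves near $T\approx E_0/19\approx0.3$ K. The resistivity there is of order $10^{-10}\ \Omega$/cm, too small to measure. A power law observed in such a wire at these temperatures would point to a momentum sink outside the model, such as disorder, contacts, or a nearby conductor.

In summary, the phonon limited resistivity of a clean quantum wire is activated to all orders of perturbation theory. The activation energy is $\hbar ck_F$, half the accepted value, and phonon renormalization produces no power law. The all-order bound (\ref{allorders}) is uniform in the size of the system. The finite coupling bound (\ref{finite}) needs no kinetic assumption, but taken alone it limits the relaxation rate only with the exponent $E_0/2$. The sharp dc exponent uses the memory function formula with a correlation time that is not exponentially long, or the Boltzmann equation. We have not treated the limit $T\to0$ at fixed coupling, below the range (\ref{range}), where renormalization of the spectrum may shift $E_0$ and Luttinger liquid effects should change the power of $T$ in Eq.~(\ref{main}).

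\end{document}
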